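\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\Trans}{\mathcal{T}}
\newcommand{\Special}{\mathcal{C}^{2,3}}
\newcommand{\tbl}{\mathbf{C}}
\newcommand{\shft}[2]{R_{[{#1},{#2}]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The Gilboa--Lapid bijection]{A short proof of the Gilboa--Lapid bijection for smooth permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gilboa and Lapid which classifies smooth permutations
by the transpositions and $3$-cycles below them in the Bruhat order, including their formula for the inverse map.
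From an admissible set of such cycles we read off an entire Bruhat interval, and we obtain the smooth permutation as its top element.
The proof uses only the definition of smoothness and textbook properties of the Bruhat order.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $S_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, let $\leq$ be its Bruhat order,
and let $\ell(\sigma)$ count the inversions of $\sigma$.
For $i<j$ write $T_{i,j}$ for the transposition of $i$ and $j$.
For $i<j<k$ write $R_{i,j,k}$ for the cycle $i\mapsto j\mapsto k\mapsto i$ and $L_{i,j,k}$ for its inverse.
Let $\Trans$ consist of all transpositions and $\Special$ of all transpositions and $3$-cycles. Put
\[
\tbl(\sigma)=\{\gamma\in\Special:\gamma\leq\sigma\},\qquad \tbl_\Trans(\sigma)=\tbl(\sigma)\cap\Trans .
\]
As in \cite{GL}, a permutation $\sigma$ is \emph{smooth} if $\ell(\sigma)=\#\tbl_\Trans(\sigma)$.
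This is equivalent to the smoothness of its Schubert variety \cite{LSe}, and to the avoidance of the patterns
$3412$ and $4231$ \cite{LSa}. Neither equivalence will be needed.

A set $A\subseteq\Special$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\tbl(\gamma)\subseteq A$ for every $\gamma\in A$.
\item[(A2)] $R_{i,j,l},L_{i,k,l}\in A$ implies $T_{i,l}\in A$ (here $i<j<l$ and $i<k<l$).
\item[(A3)] $T_{i,j},T_{j,k}\in A$ implies $R_{i,j,k}\in A$ or $L_{i,j,k}\in A$ (here $i<j<k$).
\end{enumerate}
We write $A_\Trans=A\cap\Trans$. The purpose of this note is to reprove the main result of Gilboa and Lapid \cite[Theorem 1.1]{GL}.

\begin{theorem}\label{thm:main} [See \S\ref{sec:bijection}]
The assignment $\sigma\mapsto\tbl(\sigma)$ is a bijection from the smooth permutations in $S_n$ onto the admissible subsets of $\Special$.
The smooth permutation $\pi(A)$ corresponding to $A$ is the greatest element, in the Bruhat order, of each of the two sets
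\begin{equation}\label{eq:twosets}
\{\tau\in S_n:\tbl(\tau)=A\}\ \subseteq\ \{\tau\in S_n:\tbl_\Trans(\tau)=A_\Trans,\ \tbl(\tau)\subseteq A\}.
\end{equation}
\end{theorem}

\subsection{}
The proof in \cite[\S\S2--5]{GL}, the only one we know of, begins with the permutation $\pi(A)$.
It is built as a product of transpositions along a compatible order, and two inductions, based on wedges and derived sets,
show that $\pi$ and $\tbl$ are mutually inverse.
The maximality of $\pi(A)$ is then proved separately, by passing to cycles of arbitrary length.
That proof relies on the pattern criterion of \cite{LSa}, and on the pattern characterization of permutations defined by inclusions \cite{GR}.

We begin instead with the interval below $\pi(A)$.
Call $[p,r]$ a \emph{gap} if it is a minimal interval with $T_{p,r}\notin A$.
Let $W(A)$ be the set of permutations that jump over gaps only in directions in which elements of $A$ do
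(see Definition \ref{def:gap}).
Directly from the axioms, $W(A)\cap\Special=A$ and $W(A)$ contains both sets in \eqref{eq:twosets}.
A single induction shows that $W(A)$ has a greatest element, of length $\#A_\Trans$.
This gives surjectivity and maximality together, and injectivity follows by comparing lengths.
Wedges, derived sets, compatible orders, the analysis of long cycles and both pattern theorems are thereby avoided.

\subsection{}
Several ingredients have precedents.
The conditions defining $W(A)$ are non-crossing inclusions, which are known to describe smooth Schubert varieties
by Gasharov and Reiner \cite{GR} (see also \cite{Ry,Wo}, and \cite{Sj} for a version in terms of rook placements).
Gaps and their directions carry the same information as the decorated Dyck paths and coessential sets of \cite[\S\S7, 10]{GL},
which are matched with smooth permutations there by means of Theorem \ref{thm:main}.
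The device of removing an extreme entry from $\sigma$ or $\sigma^{-1}$ appears in Gasharov's paper \cite{Ga}.
The recursion we find for $\pi(A)$ is that of \cite[Lemma 5.1]{GL},
and the count at the start of the proof of Proposition \ref{prop:adm} is a variant of \cite[Lemma 2.5]{GL}.
What we add is the direct definition of $W(A)$ from $A$ and the resulting proof,
as well as a derivation of (A3) from the equality $\ell(\sigma)=\#\tbl_\Trans(\sigma)$.
None of the results just mentioned is used below.

\medskip
Section \ref{sec:adm} shows that smooth permutations give rise to admissible sets.
Section \ref{sec:gaps} introduces $W(A)$, and Section \ref{sec:bijection} finds its greatest element and deduces the theorem.

\subsection{Notation and preliminaries}
Permutations are composed from right to left, and $[p,r]=\{p,\ldots,r\}$.
We take the following facts from \cite[Chapter 2]{BB}.
The Bruhat order is preserved by inversion, and $\tau<\sigma$ implies $\ell(\tau)<\ell(\sigma)$.
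We have $\tau\leq\sigma$ if and only if a given reduced word for $\sigma$ has a subword which is a reduced word for $\tau$
(the subword property), and also if and only if
\begin{equation}\label{eq:rank}
\#(\tau([x])\cap[y])\geq\#(\sigma([x])\cap[y])\quad\text{for all }x,y\in[n].
\end{equation}

Let $1\leq p<r\leq n$. We say that $\sigma$ \emph{jumps forward} over $[p,r]$ if $\sigma(x)\geq r$ for some $x\leq p$,
and that it \emph{jumps backward} over $[p,r]$ if $\sigma(x)\leq p$ for some $x\geq r$.
Equivalently, the respective number
\[
f_\sigma(p,r)=\#\big(\sigma([p])\setminus[r-1]\big),\qquad b_\sigma(p,r)=\#\big([p]\setminus\sigma([r-1])\big)
\]
is positive. A jump over an interval is also a jump over its subintervals, and inversion interchanges the two directions.
Since $f_\sigma(p,p+1)=b_\sigma(p,p+1)$, a permutation which jumps over $[p,p+1]$ does so in both directions.

The elements of $\Special$ jump over precisely the subintervals of the following intervals.
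\begin{equation}\label{eq:list}
\begin{array}{c|cc}
 & \text{forward} & \text{backward}\\ \hline
T_{i,k} & [i,k] & [i,k]\\
L_{i,j,k} & [i,k] & [i,j],\ [j,k]\\
R_{i,j,k} & [i,j],\ [j,k] & [i,k]
\end{array}
\end{equation}
The next lemma restates the criteria recorded in \cite[\S1.8]{GL}. We will use it throughout, often without comment.

\begin{lemma}\label{lem:jump}
If $\tau\leq\sigma$, then every jump of $\tau$ is a jump of $\sigma$ (over the same interval, in the same direction).
The converse holds if $\tau\in\Special$. In particular,
\begin{align*}
T_{i,k}\leq\sigma&\iff\sigma\text{ jumps over $[i,k]$ in both directions},\\
L_{i,j,k}\leq\sigma&\iff T_{i,j},T_{j,k}\leq\sigma\text{ and $\sigma$ jumps forward over }[i,k],\\
R_{i,j,k}\leq\sigma&\iff T_{i,j},T_{j,k}\leq\sigma\text{ and $\sigma$ jumps backward over }[i,k].
\end{align*}
\end{lemma}

\begin{proof}
The number $\#(\sigma([x])\cap[y])$ equals $x-f_\sigma(x,y+1)$ if $x\leq y<n$, equals $y-b_\sigma(y,x+1)$ if $y\leq x<n$,
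and is independent of $\sigma$ otherwise.
So \eqref{eq:rank} says that $f_\tau\leq f_\sigma$ and $b_\tau\leq b_\sigma$.
For $\tau\in\Special$, the functions $f_\tau$ and $b_\tau$ take no values other than $0$ and $1$.
\end{proof}

Our inductions run along the subgroups $S_n=G_1\supset\cdots\supset G_n=\{e\}$, where $G_m$ consists of the permutations fixing $1,\ldots,m-1$.
Elements of $G_m$ do not jump over $[p,r]$ when $p<m$.
For $m\leq h\leq n$ let $\shft mh=T_{m,m+1}T_{m+1,m+2}\cdots T_{h-1,h}$, so that $\shft mm=e$.
If $m<n$, then every $\sigma\in G_m$ can be written uniquely as
\[
\sigma=\rho\shft mh,\qquad\rho\in G_{m+1},\quad h=\sigma^{-1}(m).
\]
In one-line notation, $\sigma$ arises from $\rho$ by moving the entry $m$ from position $m$ to position $h$, past $h-m$ larger entries.
Hence,
\begin{subequations}
\begin{align}
\ell(\sigma)&=\ell(\rho)+h-m,\label{eq:length}\\
\rho([t])&=\sigma([t-1])\cup\{m\}&&\text{for }m<t\leq h,\label{eq:before}\\
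\rho([t])&=\sigma([t])&&\text{for }t\geq h.\label{eq:after}
\end{align}
\end{subequations}
By \eqref{eq:length} and the subword property, for $\rho',\rho\in G_{m+1}$ we have
\begin{equation}\label{eq:mono}
\rho'\leq\rho\ \text{ and }\ m\leq h'\leq h\ \implies\ \rho'\shft m{h'}\leq\rho\shft mh.
\end{equation}
In particular, $\rho\leq\rho\shft mh$.

\section{Admissible sets}\label{sec:adm}

We first check that the map in Theorem \ref{thm:main} is well defined.

\begin{proposition}\label{prop:adm}
Every $\sigma\in S_n$ satisfies $\ell(\sigma)\leq\#\tbl_\Trans(\sigma)$. If equality holds, then $\tbl(\sigma)$ is admissible.
\end{proposition}

\begin{proof}
For any $\sigma$, the set $\tbl(\sigma)$ satisfies (A1) by transitivity and (A2) by Lemma \ref{lem:jump}.
By the same lemma, (A3) amounts to the following statement.
\begin{equation}\label{eq:star}
\text{If $T_{i,j},T_{j,k}\leq\sigma$, then $\sigma$ jumps over $[i,k]$ in at least one direction.}
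\end{equation}
We prove the inequality, and \eqref{eq:star} in the case of equality, for $\sigma\in G_m$ by descending induction on $m$.
The case $m=n$ is trivial, so let $m<n$.
Both assertions are invariant under inversion, so we may assume that $h:=\sigma^{-1}(m)\leq\sigma(m)$.
Write $\sigma=\rho\shft mh$ with $\rho\in G_{m+1}$.
Then $T_{m,k}\leq\sigma$ exactly when $m<k\leq h$, and none of these transpositions lies below $\rho$.
As $\rho\leq\sigma$, we get
\[
\#\tbl_\Trans(\sigma)\geq\#\tbl_\Trans(\rho)+h-m\geq\ell(\rho)+h-m=\ell(\sigma).
\]

Suppose that equality holds. Then $\rho$ is smooth, so it satisfies \eqref{eq:star}, and
\begin{equation}\label{eq:same}
T_{x,y}\leq\sigma\iff T_{x,y}\leq\rho\qquad\text{for all }m<x<y.
\end{equation}
Let $T_{i,j},T_{j,k}\leq\sigma$. If $i>m$, then $\rho$ jumps over $[i,k]$ by \eqref{eq:same} and \eqref{eq:star}, and hence so does $\sigma$.
Otherwise $i=m$ and $j\leq h$.
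Let $t$ be the first position with $\sigma(t)\geq k$. Since $T_{j,k}\leq\sigma$, we have $m\leq t\leq j$.
If $t=m$, then $\sigma$ jumps forward over $[i,k]$ and we are done.

Assume that $t>m$. By \eqref{eq:same} we have $T_{j,k}\leq\rho$, and also $T_{t,j}\leq\rho$ if $t<j$.
So $\rho$ jumps over $[t,k]$: this is clear if $t=j$, and follows from \eqref{eq:star} if $t<j$.
It does not jump forward, because $\rho([t])\subseteq[k-1]$ by \eqref{eq:before} and the choice of $t$.
Thus $\rho$ jumps backward over $[t,k]$, and so does $\sigma$.
But $\sigma$ also jumps forward over $[t,k]$. Hence $T_{t,k}\leq\sigma$ while $T_{t,k}\nleq\rho$, contrary to \eqref{eq:same}.
\end{proof}

\section{Gaps and forbidden jumps}\label{sec:gaps}

Throughout this section $A$ is an admissible set.

\begin{definition}\label{def:gap}
A \emph{gap} of $A$ is an interval $[p,r]$, $p<r$, which is minimal under inclusion subject to $T_{p,r}\notin A$.
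A gap is \emph{blocked} in a given direction if no element of $A$ jumps over it in that direction.
We denote by $W(A)$ the set of permutations in $S_n$ that do not jump over any gap in a blocked direction.
\end{definition}

By definition $A\subseteq W(A)$, and by Lemma \ref{lem:jump} the set $W(A)$ is downward closed in $S_n$.
By (A1),
\begin{equation}\label{eq:nogap}
T_{i,k}\in A\iff[i,k]\text{ contains no gap}.
\end{equation}
The set $A^{-1}$ of inverses is admissible and has the same gaps, with the blocked directions interchanged. Thus $W(A^{-1})=W(A)^{-1}$.

\begin{example}
Let $n=4$ and $A=\{T_{1,2},T_{2,3},T_{3,4},R_{1,2,3},L_{2,3,4}\}$.
The gaps are $[1,3]$, blocked forward, and $[2,4]$, blocked backward.
So $W(A)=\{\tau:\tau(1)\leq2,\ \tau(4)\geq3\}$, whose greatest element is $(2413)$ in one-line notation.
\end{example}

\begin{lemma}\label{lem:W}
The following hold.
\begin{enumerate}
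\item\label{part:blocked} Every gap is blocked in at least one direction.
\item\label{part:recover} $W(A)\cap\Special=A$.
\item\label{part:contains} If $\tbl_\Trans(\tau)=A_\Trans$ and $\tbl(\tau)\subseteq A$, then $\tau\in W(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{part:blocked}) Suppose that $\gamma\in A$ jumps forward over a gap $[p,r]$.
It does not jump backward over it, as $T_{p,r}\notin A$.
By \eqref{eq:list}, this forces $\gamma=L_{i,j,k}$ with $i\leq p<j<r\leq k$.
Then $L_{p,j,r}\leq\gamma$, so $L_{p,j,r}\in A$.
Symmetrically, if an element of $A$ jumps backward over $[p,r]$, then $R_{p,j',r}\in A$ for some $j'$.
By (A2), these cannot both occur.

(\ref{part:recover}) If $T_{i,k}\in W(A)$, then $[i,k]$ contains no gap by part (\ref{part:blocked}), so $T_{i,k}\in A$.
Now let $\gamma\in W(A)$ be a $3$-cycle on $i<j<k$.
The transpositions $T_{i,j},T_{j,k}\leq\gamma$ lie in $W(A)$, hence in $A$.
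By (A3), $\gamma\in A$ or $\gamma^{-1}\in A$.
In the second case, $\gamma$ and $\gamma^{-1}$ are elements of $W(A)$ that jump over $[i,k]$ in opposite directions.
Again $[i,k]$ contains no gap, so $T_{i,k}\in A$, and $\gamma\in A$ by (A1).

(\ref{part:contains}) Suppose that $\tau$ jumps over a gap $[p,r]$, say forward.
Then $r>p+1$, since otherwise the jump would be in both directions and $T_{p,r}\in\tbl(\tau)\subseteq A$.
By the minimality of a gap, $T_{p,p+1}$ and $T_{p+1,r}$ lie in $A_\Trans=\tbl_\Trans(\tau)$.
Therefore $L_{p,p+1,r}\in\tbl(\tau)\subseteq A$, and the gap is not blocked forward.
For a backward jump use $R_{p,p+1,r}$ instead.
\end{proof}

\section{The bijection}\label{sec:bijection}

\subsection{}
One more fact about $W(A)$ is needed.

\begin{proposition}\label{prop:max}
For every admissible $A$, the set $W(A)$ has a greatest element, and the length of this element is $\#A_\Trans$.
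\end{proposition}

\begin{proof}
Put $W_m=W(A)\cap G_m$. We show by descending induction on $m$, for all admissible $A$ at once,
that $W_m$ has a greatest element $\pi_m$ and that $\ell(\pi_m)=\#\{T_{i,k}\in A:i\geq m\}$.
This is clear for $m=n$, so let $m<n$.

Let $j\in[m,n]$ be maximal such that $[m,j]$ contains no gap.
If $j<n$, then $[m,j+1]$ contains a gap, which is blocked in some direction by Lemma \ref{lem:W}(\ref{part:blocked}).
Our assertions for $A$ and for $A^{-1}$ are equivalent, so we may assume that it is blocked backward. Thus:
\begin{enumerate}
\item[(a)] If $j<n$, then no element of $W(A)$ jumps backward over $[m,j+1]$.
\end{enumerate}
We claim that in addition:
\begin{enumerate}
\item[(b)] If $[p,r]$ is a gap with $p\geq m$, then $r-1\geq j$. If moreover it is blocked forward, then $p\geq j$.
\end{enumerate}
The first statement holds by the choice of $j$. For the second, suppose that $m\leq p<j<r$.
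Then $T_{m,j}\in A$ by \eqref{eq:nogap}, and $T_{j,r}\in A$ by the minimality of $[p,r]$.
By (a), $R_{m,j,r}\notin A$. So (A3) gives $L_{m,j,r}\in A$, and this element jumps forward over $[p,r]$. This proves (b).

It follows that
\begin{equation}\label{eq:rec}
W_m=\{\rho\shft mh:\rho\in W_{m+1},\ m\leq h\leq j\}.
\end{equation}
Indeed, let $\tau=\rho\shft mh$ with $\rho\in G_{m+1}$.
If $\tau\in W(A)$, then $\rho\in W(A)$ because $\rho\leq\tau$, and $h\leq j$ by (a) because $\tau(h)=m$.
Conversely, let $\rho\in W(A)$ and $h\leq j$, and let $[p,r]$ be a gap. If $p<m$, then $\tau$ does not jump over it.
In general, whether $\tau$ jumps forward over it depends only on $\tau([p])$, and whether it jumps backward depends only on $\tau([r-1])$.
By \eqref{eq:after}, $\tau([t])=\rho([t])$ for all $t\geq j$.
So for $p\geq m$, (b) shows that a jump of $\tau$ over $[p,r]$ in a blocked direction would also be a jump of $\rho$. Hence $\tau\in W(A)$.

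By \eqref{eq:rec} and \eqref{eq:mono}, $\pi_m=\pi_{m+1}\shft mj$ is the greatest element of $W_m$.
Its length exceeds $\ell(\pi_{m+1})$ by $j-m$, which by \eqref{eq:nogap} is the number of transpositions $T_{m,k}$ in $A$.
\end{proof}

\subsection{}
The theorem is now immediate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For admissible $A$ define $\pi(A)=\max W(A)$.
As $W(A)$ is downward closed, it equals $\{\tau:\tau\leq\pi(A)\}$.
Hence $\tbl(\pi(A))=A$ by Lemma \ref{lem:W}(\ref{part:recover}), and $\pi(A)$ is smooth because $\ell(\pi(A))=\#A_\Trans$.
Both sets in \eqref{eq:twosets} contain $\pi(A)$, and they are contained in $W(A)$ by Lemma \ref{lem:W}(\ref{part:contains}).
So $\pi(A)$ is the greatest element of each.

Conversely, let $\sigma$ be smooth. By Proposition \ref{prop:adm}, $A=\tbl(\sigma)$ is admissible.
By the previous paragraph, $\sigma\leq\pi(A)$. Both permutations have length $\#A_\Trans$, so $\sigma=\pi(A)$.
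\end{proof}

\begin{remark}
Since $\shft mj=T_{m,j}T_{m,j-1}\cdots T_{m,m+1}$, the induction in Proposition \ref{prop:max} also expresses every smooth $\sigma$
as a product in which each element of $\tbl_\Trans(\sigma)$ occurs once.
The finer statement that every compatible order gives this product is a separate result \cite[Theorem 1.2]{GL},
strengthened by Gaetz and Goel \cite{GG}, and we do not reprove it.
Likewise, \eqref{eq:rec} and \eqref{eq:length} recover Gasharov's factorization \cite{Ga} for smooth $\sigma$, in the form
\[
\sum_{\tau\leq\sigma}q^{\ell(\tau)}=\prod_{m=1}^{n-1}(1+q+\cdots+q^{d_m}),\qquad d_m=\#\{k>m:T_{m,k}\leq\sigma\}.
\]
\end{remark}

\end{document}
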